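\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\muPA}{\mu\mathsf{PA}}
\newcommand{\cmuPA}{\mathsf{C}\muPA}
\newcommand{\cann}{\cmuPA_{\mathrm{ann}}}
\newcommand{\PSCA}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\Lmu}{\mathcal L_\mu}
\newcommand{\LO}{\mathcal L_\Omega}
\newcommand{\TO}{\mu T^\Omega}
\newcommand{\CTO}{\mathsf C\mu T^\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\col}{\mathrm{col}}

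\title[Cyclic proofs with ordinal quantifiers]{Cyclic proofs with ordinal quantifiers for generalised inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curzi and Melgaard proved that cyclic and inductive proofs for $\muPA$, Peano arithmetic with nested least and greatest fixed points, yield the same arithmetical theorems. Their proof passes through a fragment of Sprenger and Dam's calculus, in which fixed points carry ordinal variables that cannot be quantified.

We show that the unrestricted calculus is conservative over Park induction. Ordinal quantifiers may occur in cut formulas and inside fixed points. One may also add transfinite induction, the first-order theory of the ordering of the ordinals, and approximants of non-monotone operators. Conservativity holds for all fixed point formulas and over every theory, with or without arithmetic. The proof expands an arbitrary Henkin model of Park induction by a sort of ordinals, without making any new relation on individuals definable.

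The result fails as soon as inductive predicates may take one ordinal argument: the corresponding extension of $\muPA$ proves every arithmetical theorem of full second-order arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

A cyclic proof is a finite graph of inferences whose soundness rests on infinite descent. A counterexample to its conclusion could be propagated along an infinite path, and a condition on traces turns this path into a decreasing sequence of ordinals. An inductive proof makes no appeal to ordinals. It uses Park's principle~\cite{Par69} that a least fixed point is contained in every definable set closed under its operator. Brotherston and Simpson~\cite{BS11} asked, for first-order inductive definitions, whether the two methods prove the same theorems.

With a fixed stock of inductive predicates, cyclic proofs can be stronger~\cite{BT19}. Over Peano arithmetic they are not, by results of Simpson~\cite{Sim17} and of Berardi and Tatsuta~\cite{BT17}; see~\cite{Das20,LW25} for refinements, and~\cite{DM23} for finitely iterated inductive definitions. The work closest to ours is that of Curzi and Melgaard~\cite{CM26}. They consider $\muPA$, where least and greatest fixed points can be interleaved freely, and show that its cyclic version $\cmuPA$ has the same \emph{arithmetical} theorems. To do so they formalise soundness in $\PSCA$ and apply M\"ollerfeld's conservativity theorem~\cite{Mol02}.

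In a second tradition the ordinals are part of the syntax. The calculi of Dam and Gurov~\cite{DG02}, Sprenger and Dam~\cite{SD03a,SD03b}, and Afshari, Enqvist and Leigh~\cite{AEL24} have approximants $\mu^\kappa X\vec x.\phi$. In the first-order calculi of the last three papers the variable $\kappa$ can be quantified. Sprenger and Dam~\cite{SD03a} showed that cycles can be replaced by transfinite induction on these variables, and Grotenhuis and Otten~\cite{GO26} give such a translation for abstract cyclic systems. These results leave the ordinals in place, so they do not compare the calculi with Park induction.

Curzi and Melgaard do make this comparison for a system $\cann$ with ordinal variables but no ordinal quantifiers. The restriction matters for their method, which needs all formulas to be $\Delta^1_2$. Read literally, an ordinal quantifier is a set quantifier over well-orders, and alternations of such quantifiers climb the analytical hierarchy. There is also a circularity. An operator may quantify over all ordinals, so its closure ordinal depends on the range of the quantifiers, and yet it has to lie in that range. This does not arise in J\"ager's theories of arithmetic with ordinals~\cite{Jag93}, whose operators do not mention ordinals.

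We remove the restriction. Let $\Lmu$ be the language of the first-order $\mu$-calculus over any signature, and let $T$ be a set of $\Lmu$-sentences. Write $\mu T$ for $T$ together with Park's axioms. Write $\TO$ for its extension by approximants, unrestricted ordinal quantifiers and transfinite induction (Definition~\ref{def:theory}), and $\CTO$ for the system of cyclic proofs over $\TO$ (Definition~\ref{def:cyclic}). Our main result is the following.

\begin{thm}\label{thm:main}
For every $T$ and every $\Lmu$-sentence $\phi$,
\[
\CTO\vdash\phi\quad\Longleftrightarrow\quad \TO\vdash\phi\quad\Longleftrightarrow\quad \mu T\vdash\phi .
\]
\end{thm}

\begin{cor}\label{cor:main}
The systems $\muPA$, $\cmuPA$, $\cann$ and $\cmuPA^\Omega$ prove the same sentences in the language of $\muPA$, arithmetical or not.
\end{cor}

There is no conflict with~\cite{BT19}, since the inductive proof may use fixed points that do not occur in the cyclic one.

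In Theorem~\ref{thm:main} the body of an inductive definition may use ordinals freely, but the relation being defined is a relation on individuals, as in the calculi cited above. This last restriction cannot be lifted.

\begin{thm}\label{thm:sharp}
The extension of $\muPA^\Omega$ by fixed points with one number argument and one ordinal argument proves every arithmetical theorem of second-order arithmetic. In particular, it proves the consistency of $\muPA$.
\end{thm}

The inclusions to be established are
\[
\cmuPA,\ \cann\ \xrightarrow{\ \text{Prop.~\ref{prop:embed}}\ }\ \cmuPA^\Omega\ \xrightarrow{\ \text{Prop.~\ref{prop:cycles}}\ }\ \muPA^\Omega\ \xrightarrow{\ \text{Thm.~\ref{thm:expansion}}\ }\ \muPA ,
\]
and the main work lies in the last one. Given a Henkin model of Park induction, we build a sort of ordinals from its internal well-orders. We then show that every formula has an internally definable bound, above which it sees only a finite amount of information about its ordinal arguments. To carry such bounds through a fixed point we must iterate operators that are no longer syntactically positive. For this we prove, from Park's axioms alone, a version of Kreutzer's theorem~\cite{Kre04} that inflationary fixed points can be expressed by nested least fixed points. Neither $\PSCA$ nor M\"ollerfeld's theorem is used for Theorem~\ref{thm:main}.

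\subsection*{Outline of the paper}
Section~\ref{sec:theories} introduces $\mu T$ and $\TO$. Section~\ref{sec:cyclic} defines cyclic proofs and reduces them to transfinite induction. Section~\ref{sec:ordinals} develops ordinals and inflationary iteration inside a model of $\mu T$. Section~\ref{sec:elim} interprets ordinal quantifiers and proves Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\subsection*{Preliminary definitions}
Linear orders may be empty. We write $A+B$ for the ordered sum and $A\cdot m$ for the sum of $m$ copies of $A$. We write $A\equiv_nB$ if $A$ and $B$ satisfy the same first-order sentences of quantifier rank at most $n$. An order is \emph{definably well-ordered} if every non-empty subset that is first-order definable in it, with parameters, has a least element. We use the following classical results; see~\cite{Ros82}, and~\cite{DMT78} for (d).

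\begin{fact}\label{fact:orders}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item The relation $\equiv_n$ has finitely many classes, each defined by a sentence, and it is preserved by sums. The same holds for orders with a fixed number of distinguished points.
\item $A\cdot 2^n\equiv_nA\cdot(2^n+1)$.
\item If $A\equiv_{n+1}B$ and $a\in A$, there is $b\in B$ with $A_{<a}\equiv_nB_{<b}$ and $A_{\ge a}\equiv_nB_{\ge b}$.
\item Every definably well-ordered order is elementarily equivalent to a countable ordinal. All uncountable cardinals are elementarily equivalent as orders.
\end{enumerate}
\end{fact}

\section{Theories of generalised inductive definitions}\label{sec:theories}

We fix a first-order signature with equality. Logic is classical throughout.

\subsection{Park induction and its models}

The formulas of $\Lmu$ are built from first-order atoms and atoms $\vec t\in X$ by $\neg$, $\vee$, $\exists x$ and the formation of $\vec t\in\mu X\vec x.\phi$. Here $X$ is a set variable of any finite arity, and $\phi$ must be \emph{positive} in $X$: each free occurrence of $X$ lies under an even number of negations. The body $\phi$ may have further free variables of both kinds. The term $\nu X\vec x.\phi$ abbreviates the complement of $\mu X\vec x.\neg\phi(\neg X)$. Formulas occurring in proofs have no free set variables.

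The theory $\mu T$ consists of first-order logic with equality, applied to all formulas, the axioms $T$, and the schemas
\begin{align*}
&\forall\vec x\,\bigl(\phi(\mu X\vec x.\phi,\vec x)\to\vec x\in\mu X\vec x.\phi\bigr),\tag{pre}\\
&\forall\vec x\,\bigl(\phi(\psi,\vec x)\to\psi(\vec x)\bigr)\to\forall\vec x\,\bigl(\vec x\in\mu X\vec x.\phi\to\psi(\vec x)\bigr).\tag{ind}
\end{align*}
We obtain $\muPA$ by taking for $T$ the basic axioms for $0,\mathsf s,+,\times,<$ and the sentence saying that every number belongs to the least set containing $0$ and closed under $\mathsf s$. Numerical induction for all formulas then follows from (ind). In~\cite{CM26} set variables are unary, which makes no difference because tuples can be coded.

\begin{defi}[Park models]
A \emph{Park model} is a first-order structure $M$ with a family $\D$ of relations on $M$ satisfying the following conditions. In the recursive definition of satisfaction, set variables take values in $\D$, and $\mu X\vec x.\phi$ denotes the least $A\in\D$ with $\{\vec x:\phi(A,\vec x)\}\subseteq A$. We require that this least member always exists, and that every formula, with parameters from $M$ and $\D$, defines a member of $\D$.
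\end{defi}

In a Park model positive formulas define monotone operators on $\D$, by induction on formulas. Hence every $\mu$-term denotes a fixed point of its operator.

\begin{lem}[Completeness]\label{lem:complete}
If $\mu T\nvdash\phi$ for a sentence $\phi$, then $T\cup\{\neg\phi\}$ has a Park model.
\end{lem}
\begin{proof}
This is Henkin's construction, used in a similar way in~\cite{BS11}. After adding constants, extend $\mu T+\neg\phi$ to a complete consistent theory $\Delta$ with witnesses. Let $M$ be its term structure, and let $\D$ consist of the relations $\{\vec t:\psi(\vec t\,)\in\Delta\}$. By induction on $\chi$, if $\vec\psi$ define $\vec A$ in this way, then $\chi(\vec A,\vec t\,)$ holds iff $\chi(\vec\psi,\vec t\,)\in\Delta$. For a $\mu$-term, (pre) and (ind) say exactly that it defines the least closed member of $\D$.
\end{proof}

\subsection{Approximants and ordinal quantifiers}

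The language $\LO$ has a second sort of variables $\kappa,\lambda,\dots$, for ordinals. To the formation rules of $\Lmu$ we add atoms $\kappa<\lambda$ and $\kappa=\lambda$, quantifiers $\exists\kappa$, and formulas $\vec t\in\mu^\kappa X\vec x.\phi$. All rules can be nested freely. Set variables still take only individuals as arguments.

In $\mu^\kappa X\vec x.\phi$ we do not require $\phi$ to be positive in $X$. If it is not, every set variable free in this term counts as occurring in it both positively and negatively. The term $\nu^\kappa X\vec x.\phi$ is defined by duality.

\begin{defi}[The theory $\TO$]\label{def:theory}
The theory $\TO$ consists of two-sorted first-order logic with equality, the axioms $T$, the schemas (pre) and (ind) for all $\LO$-formulas, all first-order sentences true in $(\omega_1,<)$, stated for the ordinal sort, and the schemas
\begin{align*}
&\vec x\in\mu^\kappa X\vec x.\phi\ \leftrightarrow\ \exists\lambda<\kappa\ \phi(\mu^\lambda X\vec x.\phi,\vec x),\tag{rec}\\
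&\vec x\in\mu X\vec x.\phi\ \leftrightarrow\ \exists\lambda\ \vec x\in\mu^\lambda X\vec x.\phi\qquad(\phi\text{ positive in }X),\tag{lim}\\
&\exists\lambda\,\forall\vec\kappa\,\forall\vec y\,\forall\vec x\,\bigl(\phi(\mu^\lambda X\vec x.\phi,\vec x)\to\vec x\in\mu^\lambda X\vec x.\phi\bigr),\tag{cl}\\
&\forall\kappa\,\bigl(\forall\lambda<\kappa\ \psi(\lambda)\to\psi(\kappa)\bigr)\to\forall\kappa\,\psi(\kappa).\tag{ti}
\end{align*}
Here $\phi$ and $\psi$ range over $\LO$, the variable $\lambda$ is fresh, and $\vec\kappa,\vec y$ are the parameters of $\phi$.
\end{defi}

Positive formulas are provably monotone in $\TO$. The proof is by induction on formulas, using (ind) for fixed points and (rec) and (ti) for approximants.

\begin{exa}
Let $\chi$ be positive in $X$ and $Z$, and suppose that $X$ does not occur in $\psi$. Then
\[
\mu Xx.\ \forall\kappa\,\bigl(x\in\mu^\kappa Yy.\psi(Y,y)\to x\in\mu^\kappa Zz.\chi(X,Z,z)\bigr)
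\]
is a term of $\LO$. Its body says that $x$ enters the second induction no later than the first. The second induction, and hence the range of ordinals that matter, changes as $X$ grows.
\end{exa}

\section{Cyclic proofs with ordinal quantifiers}\label{sec:cyclic}

A conservativity theorem is stronger when more inferences are allowed. We therefore admit every inference whose local soundness is provable in $\TO$, and impose the size-change condition~\cite{LJB01} globally, as in~\cite{GO26}.

\subsection{Progressing graphs and cyclic proofs}

A \emph{size-change graph} is a finite directed multigraph with the following data. Each node $v$ has a finite set $K_v$ of ordinal variables. Each edge $v\to w$ has a set of \emph{arcs} from $K_v$ to $K_w$, some of which are marked \emph{strict}. The graph is \emph{progressing} if every infinite path has a tail carrying a chain of consecutive arcs, infinitely many of them strict.

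A \emph{state} is a pair $(v,a)$, where $a$ assigns ordinals to $K_v$. A state $(w,b)$ is a \emph{successor} of $(v,a)$ along an edge $v\to w$ if $a(\kappa)\ge b(\lambda)$ for each arc from $\kappa$ to $\lambda$ on that edge, with strict inequality for strict arcs.

\begin{defi}[The system $\CTO$]\label{def:cyclic}
Consider a progressing size-change graph in which each node $v$ is labelled by an $\LO$-formula $\phi_v$ whose free ordinal variables lie in $K_v$. A state $(v,a)$ is \emph{false} if $\phi_v$ fails at $a$ for some values of its individual variables. The labelled graph is a \emph{cyclic proof} if, for each $v$, the theory $\TO$ proves the sentence
\[
\text{``every false state at $v$ has a false successor''.}
\]
In that case we write $\CTO\vdash\phi_v$ for each of its nodes $v$.
\end{defi}

The displayed sentence expresses local soundness of the inference at $v$. It is provable for the usual rules for connectives, quantifiers of both sorts, cut, substitution and approximants, when arcs follow the ordinal variables. A graph with one node and no edges shows that $\CTO$ contains $\TO$.

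We recall the two systems of~\cite{CM26}. Both use finite graphs of one-sided sequents in negation normal form, with the rules of first-order logic, cut, substitution, the arithmetical axioms and a rule unfolding $\mu$-terms.
\begin{itemize}
\item In $\cmuPA$ there is also a rule unfolding $\nu$-terms. Every infinite path must carry a trace of formula occurrences on which a smallest term, among those unfolded infinitely often, is a $\nu$-term. We measure size disregarding number terms, so that the substitution rules do not affect it.
\item In $\cann$ a sequent $\Gamma$ comes with a finite forest $\mathcal O$ of inequalities between ordinal variables. Read upwards, the rules replace $\nu$ by $\nu^\lambda$ with $\lambda$ fresh, unfold $\nu^\kappa$ using a fresh $\lambda<\kappa$, and discard variables from $\mathcal O$. A \emph{reset} of a variable $\kappa$ not occurring in $\Gamma$ discards its children, of which there must be at least one. Every infinite path must have a variable that eventually stays in $\mathcal O$ and is reset infinitely often.
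\end{itemize}

\begin{prop}\label{prop:embed}
Every $\Lmu$-sentence provable in $\cann$ or in $\cmuPA$ is provable in $\cmuPA^\Omega$.
\end{prop}
\begin{proof}
In a proof of $\cann$, label the node $\mathcal O:\Gamma$ by $\bigwedge\mathcal O\to\bigvee\Gamma$. Give each variable present at both ends of an edge an arc to itself, which is strict if the variable is reset there. The graph is progressing. Local soundness is shown as in~\cite[Section~4]{CM26}. The fixed point rules use (pre), (lim) and (rec). At a reset, $\kappa$ receives the largest value of its children. This is smaller than its old value and respects the remaining inequalities.

Now take a proof in $\cmuPA$. Call an occurrence of a $\nu$-term \emph{closed} if it has no free set variables. Annotate each closed occurrence in the sequent at $v$ with its own ordinal variable, and let $\phi_v$ be the disjunction of the result. A closed occurrence in a premise is either a copy of a closed occurrence in the conclusion, up to number terms, or it is \emph{new}. A new occurrence lies in a cut formula, or has just become closed through an unfolding, in which case it properly contains the unfolded term. Draw arcs from each closed occurrence to its copies. They are strict if that occurrence is the one being unfolded.

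Consider a false state. A greatest fixed point is contained in its approximants, so the unannotated sequent is false as well and is not an axiom. The usual soundness argument for the rule gives a premise that is false when copies keep their ordinals and new occurrences are left unannotated. The exception is the unfolding of $\nu^\kappa$, where (rec) supplies a smaller ordinal for the copies. By (cl), (ind) and (lim), each new occurrence can then be given an ordinal at which the approximant equals the fixed point. This yields a false successor.

Finally, take an infinite path, a trace witnessing its validity, and the corresponding $\nu$-term $S$. On a tail of the trace no term smaller than $S$ is unfolded, so no occurrence of the size of $S$ on that tail is new. From any unfolding of $S$ we can therefore follow arcs backwards to the preceding one. There we arrive at the unfolded occurrence, since it is the only one of that size in its formula. Concatenating these chains gives a chain with infinitely many strict arcs.
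\end{proof}

\subsection{From cycles to transfinite induction}

The next proposition is essentially known~\cite{SD03a,GO26}. We include a short proof for linearly ordered ordinals, in the spirit of the ranking function constructions of~\cite{BA10}.

\begin{prop}\label{prop:cycles}
If $\CTO\vdash\phi$ then $\TO\vdash\phi$.
\end{prop}
\begin{proof}
It suffices to argue in the term structure of a complete extension of $\TO$ with witnesses, where ``definable'' refers to $\LO$-formulas with parameters. We show that in a progressing graph there is no non-empty definable set $S$ of states, each of which has a successor in $S$. The proposition follows by applying this to the set of false states.

We use induction on $k=\max_v|K_v|$. Suppose that $S$ is such a set. Delete the nodes carrying no state of $S$, so that every node has an outgoing edge. For $A\subseteq K_v$ and a finite path $\pi$ from $v$, let $A\pi$ be the set of variables reached from $A$ by chains of arcs along $\pi$. Call $(v,A)$ \emph{persistent} if $A\pi\neq\emptyset$ for all such $\pi$. Some pair $(v,K_v)$ is persistent. Otherwise every node starts a non-empty path that no chain crosses, and a concatenation of such paths contradicts progressivity. This settles the case $k=0$.

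By (ti) there is a least value $c$ of $\max_{\kappa\in A}a(\kappa)$, where $(v,a)\in S$ and $(v,A)$ is persistent. Let $S'$ consist of the states of $S$ that attain $c$ for some such $A$. Suppose that $(v,a)\in S'$ attains $c$ for $A$, and that $(w,b)\in S$ is its successor along $e$. Then $(w,Ae)$ is persistent and $b$ is at most $c$ on $Ae$, so $(w,b)\in S'$ by minimality. Thus every state of $S'$ has a successor in $S'$, and has a variable of value $c$.

The \emph{sign} of a state records which variables are below, equal to, or above $c$. Form a new graph whose nodes are the pairs $(v,f)$ with $f$ the sign of a state of $S'$ at $v$. Put a copy of $e$ from $(v,f)$ to $(w,g)$ whenever $e$ relates states of $S'$ with these signs. Delete the variables equal to $c$, together with their arcs.

The new graph is progressing. Indeed, over any of its infinite paths there is a chain of the old graph with infinitely many strict arcs. The signs of the variables on this chain never increase, so they stabilise. They do not stabilise at ``equal'', because no strict arc joins two such variables. Hence a tail of the chain survives. The new graph has at most $k-1$ variables at each node, and $S'$ contradicts the induction hypothesis for it.
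\end{proof}

\section{Ordinals inside a Park model}\label{sec:ordinals}

In this section and the next we fix a Park model $(M,\D)$ with at least two elements. Two fixed elements may be used as parameters in all formulas, to tag disjoint unions. A construction is \emph{uniform} if one $\Lmu$-formula performs it for all values of its data, the arities being fixed.

\subsection{Codes of ordinals}

A \emph{code} is a total preorder $\alpha\in\D$ on a set of tuples such that every non-empty subset of its field that belongs to $\D$ has a least element. We identify equivalent elements of a code, and represent maps by their graphs. A code need not be well-founded when seen from outside the model.

\begin{lem}[Comparison]\label{lem:compare}
For any codes $\alpha,\beta$, exactly one member of $\D$ is an isomorphism between initial segments of $\alpha$ and $\beta$ that exhausts at least one of them. It is uniformly definable.
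\end{lem}
\begin{proof}
Let $E$ be the least relation between the two fields satisfying
\[
E(a,b)\ \leftrightarrow\ \forall a'<a\ \exists b'<b\ E(a',b')\ \wedge\ \forall b'<b\ \exists a'<a\ E(a',b').
\]
Suppose that $a$ is least with two images $b<b'$. From $E(a,b')$ we get $a'<a$ with $E(a',b)$, and from $E(a,b)$ we get $b''<b$ with $E(a',b'')$. This contradicts minimality. So $E$ is functional, and by symmetry injective. The equation shows that it is an isomorphism between initial segments. If both were proper, the least elements outside them would be related. Uniqueness follows by considering a least point of disagreement.
\end{proof}

Hence the codes, up to isomorphisms in $\D$, form a linear order $\Omega_M$ under comparison of length. We use the same letter for a code and its class. The elements of a code $\alpha$ correspond to the elements of $\Omega_M$ below $\alpha$, and we say that they \emph{name} them. By Lemma~\ref{lem:compare}, names can be compared and converted uniformly between codes. The sort of ordinals will be interpreted by
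\[
\Omega:=\Omega_M+\omega_1 .
\]

\begin{lem}\label{lem:omega}\leavevmode
\begin{enumerate}[(a)]
\item The sum of two codes is a uniformly definable code.
\item For a definable family $(\alpha_p)$ of codes, indexed by tuples from $M$, there is a uniformly definable code that is at least as long as every $\alpha_p$.
\item Every final segment $[\kappa,\infty)$ of $\Omega$ is elementarily equivalent to $\omega_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is clear. For (b), order the pairs $(p,a)$ with $a$ in the field of $\alpha_p$ by the ordinals that they name. Let $Z\in\D$ be a non-empty set of such pairs and choose $(p,a)\in Z$. The elements of $\alpha_p$ that name the same ordinal as some member of $Z$ form a non-empty set in $\D$. Its least element gives a least element of $Z$.

For (c), let $Z\neq\emptyset$ be first-order definable in $(\Omega_M,<)$. Choose a code $\alpha$ above the parameters and above some member of $Z$. By Fact~\ref{fact:orders}(a), the set $Z\cap[0,\alpha)$ is first-order definable in $\alpha$. Its names therefore form a set in $\D$, and it has a least element. Thus $\Omega_M$ and its segments $[\kappa,\infty)$ are definably well-ordered. By Fact~\ref{fact:orders}(a,d), each segment $[\kappa,\infty)$ of $\Omega$ is elementarily equivalent to $\beta+\omega_1=\omega_1$ for a countable ordinal $\beta$.
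\end{proof}

\subsection{Inflationary iteration}

Next we iterate operators that need not be monotone. For standard semantics the following lemma is due to Kreutzer~\cite{Kre04}, who extended a theorem of Gurevich and Shelah~\cite{GS86} on finite structures. Non-monotone induction over arithmetic is treated by M\"ollerfeld~\cite{Mol02}. We use Kreutzer's idea of controlling the negative occurrences by an inner fixed point. The verification has to be done without ordinal stages, since only Park's axioms are available.

\begin{lem}[Iteration]\label{lem:infl}
Let $F(X)=X\cup\{\vec x:\phi(X,\vec x)\}$, where $\phi$ is any $\Lmu$-formula with parameters. There are a code $|F|$ and sets $F^\lambda\in\D$, for $\lambda\in\Omega$, such that
\[
F^\lambda=\bigcup_{\xi<\lambda}F(F^\xi)\quad\text{for all }\lambda,\qquad\quad F^\lambda=F^{|F|}=F(F^{|F|})\quad\text{for }\lambda\ge|F|.
\]
The code $|F|$, and the set $F^\lambda$ given a name of $\lambda\le|F|$, are definable uniformly in the parameters.
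\end{lem}
\begin{proof}
We write tuples as single letters. Replace the positive occurrences of $X$ in the definition of $F$ by $U$ and the negative ones by $V$. This gives an operator $G(U,V)$ that is monotone in $U$ and antitone in $V$, with $U\subseteq G(U,V)$ and $G(U,U)=F(U)$. For a relation $R$ put $R_u=\{v:vRu\}$, and define
\begin{align*}
Q_z(R)&=\mu Qu.\ \bigl(R_u\subseteq Q\ \wedge\ z\notin G(R_u,Q)\bigr),\\
\Phi(R)&=\{(z,y):y\notin G(Q_z(R),R_z)\}.
\end{align*}
The body of $Q_z(R)$ is positive in $Q$ and negative in $R$, so $\Phi$ is positive in $R$. From now on $R$ is the least fixed point of $\Phi$, and $Q_z=Q_z(R)$.

Let $C$ be the least set that contains $z$ whenever $R_z\subseteq C$ and
\begin{equation}\label{eq:good}
Q_z=R_z=\bigcup_{u\in R_z}F(R_u),\qquad z\in F(R_z)\setminus R_z .
\end{equation}
Every $z\in C$ satisfies $R_z\subseteq C$ and \eqref{eq:good}. Leastness of $C$ gives induction along $R$ on $C$, for sets in $\D$. Since $R=\Phi(R)$, we have
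\begin{equation}\label{eq:R}
zRy\iff y\notin F(R_z)\qquad\text{for $z\in C$ and all $y$.}
\end{equation}
Call $S\in\D$ a \emph{segment} if $S\subseteq C$ and $S=\bigcup_{u\in S}F(R_u)$. For $z\in C$, the set $R_z$ is a segment.

\smallskip
\emph{Claim 1. If $S$ is a segment and $y\notin S$, then $S\subseteq R_y$ and $S\subseteq Q_y$.}

For $u\in S$ we have $y\notin F(R_u)$, so $uRy$ by \eqref{eq:R}. We show $u\in Q_y$ by induction along $R$. Since $R_u\subseteq S$, the induction hypothesis gives $R_u\subseteq Q_y$. Hence $G(R_u,Q_y)\subseteq F(R_u)$, and this set does not contain $y$. So $u\in Q_y$.

\smallskip
\emph{Claim 2. If $S$ is a segment and $z\in F(S)\setminus S$, then $Q_z=R_z=S$, and hence $z\in C$.}

By Claim~1 it suffices to show $Q_z\subseteq S$ and $R_z\subseteq S$. If $u\notin S$ and $R_u\subseteq S$, then $R_u=S$ by Claim~1, and so $z\in G(R_u,S)$. Thus $S$ is closed under the operator defining $Q_z$, and $Q_z\subseteq S$.

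For the other inclusion, let
\[
R'=R\setminus\{(u,y):u\notin S,\ y\in F(S)\}.
\]
We show $\Phi(R')\subseteq R'$, which gives $R=R'$ and so $R_z\subseteq S$. As $\Phi(R')\subseteq R$, we need only check that
\[
F(S)\subseteq G(Q_u(R'),R'_u)\qquad\text{for every }u\notin S.
\]
By Claim~1 we have $S\subseteq Q_u\subseteq Q_u(R')$, and $R'_y=S$ for all $y\in F(S)\setminus S$. If $u\in F(S)$, it follows that $G(Q_u(R'),R'_u)\supseteq G(S,S)=F(S)$. Suppose that $u\notin F(S)$, and let $y\in F(S)\setminus S$. Then $R'_y=S\subseteq Q_u(R')$, and the set $G(S,Q_u(R'))\subseteq F(S)$ does not contain $u$. So $y\in Q_u(R')$. Therefore $F(S)\subseteq Q_u(R')\subseteq G(Q_u(R'),R'_u)$. This proves the claim.

\smallskip
Applying Claim~2 to $R_z$ gives $F(R_z)\subseteq C$ for every $z\in C$. Thus $C$ is itself a segment, and Claim~2 gives $F(C)=C$.

Let $y,z\in C$. If $yRz$ then $R_y\subsetneq R_z$ by \eqref{eq:good}. Otherwise $R_z\subseteq R_y$ by Claim~1. So on $C$ the relation $R$ is the strict part of the total preorder $R_y\subseteq R_z$. By induction along $R$ this preorder is a code, which we take as $|F|$. Put $F^\lambda=R_z$ if $z$ names $\lambda<|F|$, and $F^\lambda=C$ if $\lambda\ge|F|$. The required equations hold because these sets are segments and $F(C)=C$.
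\end{proof}

\section{Eliminating ordinal quantifiers}\label{sec:elim}

We now interpret $\LO$ over $M$ and $\Omega$. We isolate a class of predicates that reduce to $\Lmu$, and show that it is closed under all formation rules of $\LO$.

\subsection{Types and tame predicates}

Let $\vec\kappa=(\kappa_1,\dots,\kappa_p)\in\Omega^p$, let $n\geq1$, and put $\kappa_0=0$. The \emph{$n$-type} $\tp_n(\vec\kappa)$ records the $\equiv_n$-class of the interval $[\kappa_i,\kappa_j)$ for all $i,j\le p$. There are finitely many $n$-types of $p$-tuples, and they determine the order of the entries. We write $\vec\kappa\wedge\delta$ for the tuple with entries $\min(\kappa_i,\delta)$. When $\delta$ is a code, ordinals $\le\delta$ are passed to $\Lmu$-formulas by their names in $\delta+1$. By quantifying over equivalent names we may assume that the choice of name is irrelevant.

\begin{lem}\label{lem:types}\leavevmode
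\begin{enumerate}[(a)]
\item Let $\delta$ be a code and $\delta'=\delta\cdot(2^n+1)$. For all $n$-types $\tau$ and $\sigma$ there is an $\Lmu$-formula in $\delta$, $\vec\kappa\wedge\delta'$ and $\gamma$ that expresses $\tp_n(\vec\kappa,\gamma)=\sigma$, whenever $\tp_n(\vec\kappa)=\tau$ and $\gamma\le\delta$.
\item The type $\tp_{n+1}(\vec\kappa,\gamma)$ determines the set $\{\tp_n(\vec\kappa,\lambda):\lambda\ge\gamma\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We need the classes of $[\kappa_i,\gamma)$ and $[\gamma,\kappa_i)$. If $i=0$ or $\kappa_i<\delta'$, these are intervals of a code with named endpoints, and we relativise to them the sentences of Fact~\ref{fact:orders}(a). If $\kappa_i\ge\delta'$, the first interval is empty. For the second, let $B=[\delta',\kappa_i)$. By Fact~\ref{fact:orders}(a,b),
\[
[\delta,\kappa_i)\ \cong\ \delta\cdot2^n+B\ \equiv_n\ \delta\cdot(2^n+1)+B\ \cong\ [0,\kappa_i).
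\]
Hence $[\gamma,\kappa_i)\equiv_n[\gamma,\delta)+[0,\kappa_i)$. The class of the first summand is definable, and that of the second is given by $\tau$.

(b) Suppose that $(\vec\kappa,\gamma)$ and $(\vec\kappa',\gamma')$ have the same $(n+1)$-type. Each tuple cuts $\Omega$ into half-open intervals, and corresponding intervals are $(n+1)$-equivalent. For the unbounded intervals this is Lemma~\ref{lem:omega}(c). Given $\lambda$, apply Fact~\ref{fact:orders}(c) in the interval containing it to obtain $\lambda'$. By Fact~\ref{fact:orders}(a), $\tp_n(\vec\kappa,\gamma,\lambda)=\tp_n(\vec\kappa',\gamma',\lambda')$.
\end{proof}

A \emph{predicate} $P(\vec Y,\vec y,\vec\kappa)$ is an arbitrary relation with arguments $\vec Y$ from $\D$, $\vec y$ from $M$ and $\vec\kappa$ from $\Omega$. A \emph{bound} $\delta(\vec Y)$ is an $\Lmu$-formula that defines a code for all values of $\vec Y$. It does not depend on $\vec y$ or $\vec\kappa$.

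\begin{defi}[Tameness]
A predicate $P$ is \emph{tame}, with bound $\delta$ and rank $n$, if for each $n$-type $\tau$ there is an $\Lmu$-formula $P_\tau$ such that, for all arguments,
\[
P(\vec Y,\vec y,\vec\kappa)\iff P_{\tp_n(\vec\kappa)}\bigl(\vec Y,\vec y,\vec\kappa\wedge\delta(\vec Y)\bigr).
\]
\end{defi}

Bounds and ranks can always be increased. By Lemma~\ref{lem:omega}, finitely many tame predicates therefore have a common bound and rank. Tameness is also preserved by adding, permuting and identifying arguments, and by substituting terms for individual variables.

\begin{lem}\label{lem:least}
Let $P$ be tame.
\begin{enumerate}[(a)]
\item If all set and ordinal arguments are fixed, $P$ defines a member of $\D$.
\item If all arguments except one ordinal $\lambda$ are fixed, the set of $\lambda$ satisfying $P$ is empty or has a least element.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate. For (b), let $Z$ be this set and $\delta$ the value of the bound. By Lemma~\ref{lem:types}(a), the names of the elements of $Z\cap[0,\delta]$ form a set in $\D$. If it is non-empty we are done. For $\lambda\ge\delta$, membership in $Z$ depends only on $\tp_n(\vec\kappa,\lambda)$. So $Z\cap[\delta,\infty)$ is first-order definable in $(\Omega,<)$, which is definably well-ordered by Lemma~\ref{lem:omega}(c).
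\end{proof}

\subsection{Closure under quantifiers and approximants}

\begin{lem}\label{lem:quant}
Tame predicates are closed under Boolean operations and under quantification over individuals and over ordinals.
\end{lem}
\begin{proof}
For Boolean operations and individual quantifiers, pass to a common bound and rank and apply the operation to the formulas $P_\tau$.

Let $P(\vec\kappa,\lambda)$ have bound $\delta$ and rank $n$, where we suppress the other arguments. Then $\exists\lambda\,P(\vec\kappa,\lambda)$ is equivalent to
\[
\exists\gamma\le\delta\ P_{\tp_n(\vec\kappa,\gamma)}(\vec\kappa\wedge\delta,\gamma)\quad\vee\quad\bigvee_{\sigma\in\{\tp_n(\vec\kappa,\lambda)\,:\,\lambda\ge\delta\}}P_\sigma(\vec\kappa\wedge\delta,\delta).
\]
Put $\delta'=\delta\cdot(2^{n+1}+1)$, and fix $\tp_{n+1}(\vec\kappa)$. By Lemma~\ref{lem:types}(a), the type $\tp_{n+1}(\vec\kappa,\gamma)$ is definable from $\vec\kappa\wedge\delta'$ and $\gamma$, for every $\gamma\le\delta$. This makes the first disjunct an $\Lmu$-formula, by a finite case distinction. The case $\gamma=\delta$, together with Lemma~\ref{lem:types}(b), does the same for the second disjunct. So $\exists\lambda\,P$ is tame with bound $\delta'$ and rank $n+1$.
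\end{proof}

The next lemma resolves the circularity mentioned in the introduction. The bound of an operator depends on the current stage, and the stages depend on the ordinal parameters. We first run the iteration with the large parameters treated as infinite, and then find a gap among the parameters that justifies doing so.

\begin{lem}\label{lem:approx}
Let $P(X,\vec Y,\vec x,\vec y,\vec\kappa)$ be tame, with $\vec x$ of the arity of $X$. There are sets $I^\lambda=I^\lambda(\vec Y,\vec y,\vec\kappa)\in\D$, for $\lambda\in\Omega$, and a bound $\delta(\vec Y)$ such that, writing $P(A)=\{\vec x:P(A,\vec Y,\vec x,\vec y,\vec\kappa)\}$:
\begin{enumerate}[(a)]
\item $I^\lambda=\bigcup_{\xi<\lambda}P(I^\xi)$ for all $\lambda$;
\item $P(I^\delta)\subseteq I^\delta$, and $I^\lambda=I^\delta$ for $\lambda\ge\delta$;
\item $\vec x\in I^\lambda$ is a tame predicate of $\vec Y,\vec x,\vec y,\vec\kappa,\lambda$.
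\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ have bound $\varepsilon(X,\vec Y)$ and rank $n$, and let $p$ be the length of $\vec\kappa$. Let $\infty$ be a symbol above all of $\Omega$. For an $n$-type $\tau$ and a tuple $\vec c\in(\Omega_M\cup\{\infty\})^p$, put
\[
F_{\tau,\vec c,\vec y}(X)=X\cup\bigl\{\vec x:P_\tau\bigl(X,\vec Y,\vec x,\vec y,\vec c\wedge\varepsilon(X,\vec Y)\bigr)\bigr\}.
\]
If the entries of $\vec c$ other than $\infty$ are given by names in a code, this operator is uniformly $\Lmu$-definable, by Lemma~\ref{lem:compare}. It need not be monotone, but Lemma~\ref{lem:infl} applies to it.

We define bounds $0=\delta_0\le\delta_1\le\dots\le\delta_{p+1}$, depending on $\vec Y$. Given $\delta_j$, choose $\delta_{j+1}\ge\delta_j$ so that
\begin{equation}\label{eq:bounds}
|F|\le\delta_{j+1}\qquad\text{and}\qquad\varepsilon(F^\xi,\vec Y)\le\delta_{j+1}\quad\text{for all }\xi\le|F|,
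\end{equation}
for every $F=F_{\tau,\vec c,\vec y}$ with $\vec c\in([0,\delta_j)\cup\{\infty\})^p$. There are finitely many $\tau$, and $\vec c,\vec y,\xi$ are given by tuples from $M$. So the codes to be bounded form a definable family, and Lemma~\ref{lem:omega}(b) provides $\delta_{j+1}$ uniformly in $\vec Y$. Put $\delta=\delta_{p+1}$.

Now let $\vec\kappa\in\Omega^p$ and $\tau=\tp_n(\vec\kappa)$. The $p+1$ intervals $[\delta_j,\delta_{j+1})$ are disjoint, so one of them contains no entry of $\vec\kappa$. Take the least such $j$. Let $c_i=\kappa_i$ if $\kappa_i<\delta_j$, and $c_i=\infty$ otherwise. Define
\[
I^\lambda:=F^\lambda,\qquad\text{where }F=F_{\tau,\vec c,\vec y}.
\]
If $c_i=\infty$, then $\kappa_i\ge\delta_{j+1}$. By \eqref{eq:bounds} we therefore have
\[
\vec c\wedge\varepsilon(I^\xi,\vec Y)=\vec\kappa\wedge\varepsilon(I^\xi,\vec Y)\qquad\text{for every }\xi\in\Omega.
\]
So $F(I^\xi)=I^\xi\cup P(I^\xi)$, and Lemma~\ref{lem:infl} gives $I^\lambda=\bigcup_{\xi<\lambda}(I^\xi\cup P(I^\xi))$. For $\vec x\in I^\lambda$ there is a least $\xi$ with $\vec x\in F(I^\xi)$, because the stages are definable along the code $|F|$. For this $\xi$ we have $\xi<\lambda$ and $\vec x\notin I^\xi$, so $\vec x\in P(I^\xi)$. This proves (a). Part (b) follows from $|F|\le\delta$.

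For (c), the index $j$ and the tuple $\vec c$ are definable from $\vec Y$ and $\vec\kappa\wedge\delta$. The type $\tau$ is part of $\tp_n(\vec\kappa,\lambda)$, and $F^\lambda=F^{\min(\lambda,\delta)}$. By the uniformity in Lemma~\ref{lem:infl}, the predicate is tame with bound $\delta$ and rank $n$.
\end{proof}

\subsection{The expansion theorem}

\begin{thm}[Expansion]\label{thm:expansion}
Every Park model $(M,\D)$ of $T$ expands to a model of $\TO$ with the same individuals. In the expansion all $\Lmu$-formulas keep their meaning, and every relation on $M$ that is $\LO$-definable, with parameters of any sort, belongs to $\D$.
\end{thm}
\begin{proof}
If $M$ has one element, then $\D$ contains all relations, and we take $\omega_1$ with the usual approximants. Otherwise let the ordinal variables range over $\Omega$.

We assign a tame predicate to each $\LO$-formula, by recursion. Atoms without ordinals are tame with bound $0$. So are $\kappa<\lambda$ and $\kappa=\lambda$, which are decided by the type. Connectives and quantifiers have their usual meaning and preserve tameness by Lemma~\ref{lem:quant}. We interpret $\mu^\lambda X\vec x.\phi$ by the set $I^\lambda$ that Lemma~\ref{lem:approx} gives for the predicate of $\phi$. We interpret $\mu X\vec x.\phi$ by $\bigcup_\lambda I^\lambda=I^\delta$, which is tame by Lemma~\ref{lem:quant}. The last assertion of the theorem now follows from Lemma~\ref{lem:least}(a). Lemma~\ref{lem:least}(b) gives (ti), also with parameters from $\D$.

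The sequence $(I^\lambda)$ depends only on the operator that $\phi$ defines on $\D$ at the given parameters. Indeed, suppose that two sequences from Lemma~\ref{lem:approx} satisfy the same recursion. The predicate saying that they differ at $\lambda$ is tame. If they differ somewhere, there is a least such $\lambda$, which contradicts the recursion. By induction on formulas it follows that satisfaction commutes with substituting terms, ordinal variables and formulas for variables of the respective kinds. Hence two-sorted logic with equality is sound for this interpretation. Moreover (rec), (lim) and (cl) hold, by Lemma~\ref{lem:approx} and the interpretation of $\mu$. The theory of $(\omega_1,<)$ holds by Lemma~\ref{lem:omega}(c).

By induction on formulas, using transfinite induction for approximants, formulas are monotone in their positive set variables and antitone in their negative ones. Let $\phi$ be positive in $X$, and let $A\in\D$ be closed under its operator. Transfinite induction gives $I^\lambda\subseteq A$ for all $\lambda$. Since $I^\delta$ is itself closed, it is the least closed member of $\D$. This verifies (pre) and (ind) for all $\LO$-formulas. It also shows, by induction on formulas, that $\Lmu$-formulas keep their meaning. In particular $T$ holds.
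\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition $\CTO$ contains $\TO$, which contains $\mu T$. If $\CTO\vdash\phi$, then $\TO\vdash\phi$ by Proposition~\ref{prop:cycles}. If $\mu T\nvdash\phi$, then Lemma~\ref{lem:complete} gives a Park model of $T\cup\{\neg\phi\}$. Its expansion is a model of $\TO+\neg\phi$, so $\TO\nvdash\phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Proposition~\ref{prop:embed} and Theorem~\ref{thm:main}, each of the three cyclic systems is conservative over $\muPA$. Conversely, every theorem of $\muPA$ is provable in $\cmuPA$, and every theorem of $\cmuPA$ is provable in $\cann$, by~\cite[Sections~3 and~5]{CM26}. The system $\cmuPA^\Omega$ contains $\muPA$ by definition.
\end{proof}

\begin{rem}[Definability]
Suppose that $\D$ consists of all relations on $M$. Then $\Omega_M$ is an ordinal. By Fact~\ref{fact:orders}(d), the construction works with any uncountable cardinal above $\Omega_M$ in place of $\omega_1$, and it then yields the intended semantics of $\LO$. So ordinal quantifiers add no expressive power on individuals. In particular, the subsets of $\mathbb N$ definable in $\LO$ are exactly those definable in the language of $\muPA$.
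\end{rem}

\section{Fixed points with an ordinal argument}\label{sec:sharp}

Let $\muPA^{\Omega+}$ extend $\muPA^\Omega$ by terms $\mu Xx\kappa.\phi$, where $X$ takes a number and an ordinal and $\phi$ is positive in $X$. We add the equivalence of each such term with its unfolding, and we extend the schemas of Definition~\ref{def:theory} to the new formulas. Approximants are still formed only for relations on numbers. This theory is sound: let the ordinal variables range over $\omega_2$, so that $\omega_1$ witnesses (cl).

We build a hierarchy of sets of numbers along the ordinals. The idea comes from the ramified analytical hierarchy~\cite{BHP69}; compare also the transfinite machines of Friedman and Welch~\cite{FW11}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix finitely many formulas $\psi_1,\dots,\psi_r$ of second-order arithmetic, written with $\neg,\vee,\exists$. It suffices to define in $\muPA^{\Omega+}$ a family of sets of numbers that satisfies comprehension for them. The induction axiom for this family follows from numerical induction, and arithmetical sentences keep their meaning. We argue in $\muPA^{\Omega+}$, starting with two observations.

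\smallskip
\emph{No definable partial map $g$ from numbers to ordinals is surjective.} Otherwise let $\phi(X,x)$ say that $g(x)$ is defined and that $X$ contains every $y$ with $g(y)<g(x)$. By (rec) and (ti), $\mu^\kappa Xx.\phi=\{x:g(x)<\kappa\}$ for all $\kappa$. This contradicts (cl).

\smallskip
\emph{Sets of numbers can be defined by recursion on the ordinals.} Let $\chi(H,x,\kappa)$ be a two-sorted first-order formula that uses $H$ only in the form $\xi<\kappa\wedge t\in H_\xi$. In the negation normal forms of $\chi$ and $\neg\chi$, replace $t\in H_\xi$ by $Z(\langle t,1\rangle,\xi)$ and $t\notin H_\xi$ by $Z(\langle t,0\rangle,\xi)$. This gives formulas $\chi_1$ and $\chi_0$ that are positive in $Z$. There is thus a fixed point with $Z(\langle x,b\rangle,\kappa)\leftrightarrow\chi_b(Z,x,\kappa)$ for $b=0,1$. By (ti) its two halves are complementary. So $H_\kappa=\{x:Z(\langle x,1\rangle,\kappa)\}$ satisfies $x\in H_\kappa\leftrightarrow\chi(H,x,\kappa)$.

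\smallskip
\emph{The hierarchy.} We use codings under which every number is a pair and also a finite sequence. For a set $H$, let $\col(H)$ be the family of its columns $(H)_n=\{x:\langle n,x\rangle\in H\}$. Let $H^+$ be a set, given by a fixed formula arithmetical in $H$, whose columns are
\begin{itemize}
\item the columns of $H$, the set $H$ itself, and the diagonal set $\{n:n\notin(H)_n\}$;
\item all sets defined by some $\psi_i$ when set quantifiers and set parameters range over $\col(H)$.
\end{itemize}

Let $\kappa$ be a limit ordinal, or the symbol $\infty$ above all ordinals. Call $(H_\xi)_{\xi<\kappa}$ \emph{increasing} if $\col(H_\xi)\subsetneq\col(H_\eta)$ and $H_\xi\in\col(H_\eta)$ whenever $\xi<\eta<\kappa$. The sets $H_\xi$ are then distinct. Put $\mathcal S_\kappa=\bigcup_{\xi<\kappa}\col(H_\xi)$.

For an increasing sequence we define a Skolem function $f_\kappa(\xi,m)$. Read $m$ as a subformula $\exists Y\chi$ of some $\psi_i$, together with values for its number variables and indices of columns of $H_\xi$ for its set variables. Let $f_\kappa(\xi,m)$ be the least $\eta>\xi$ such that $\col(H_\eta)$ contains a witness for the truth of this formula in $\mathcal S_\kappa$. If there is no witness, or $m$ is not of this form, let the value be $\xi+1$.

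For a finite sequence $s$, let $f^*_\kappa(\xi,s)$ be the result of applying $f_\kappa(\cdot,s_0),f_\kappa(\cdot,s_1),\dots$ in turn to $\xi$. This function is first-order definable from $(H_\xi)_{\xi<\kappa}$, because a finite sequence of ordinals below $\kappa$ can be coded by a larger ordinal $\zeta<\kappa$ and a sequence of indices of columns of $H_\zeta$. It is total by numerical induction. Call $\kappa$ \emph{terminal} if the sequence below $\kappa$ is increasing and, for each $\xi<\kappa$, the values $f^*_\kappa(\xi,s)$ are bounded below $\kappa$.

Now define $H_0=\emptyset$ and $H_{\xi+1}=H_\xi^+$. Suppose that $\kappa$ is a limit that is not terminal, and that the sequence below it is increasing. Take the least $\xi$ for which the values $f^*_\kappa(\xi,s)$ are unbounded in $\kappa$, and put
\[
(H_\kappa)_{\langle s,n\rangle}=(H_{f^*_\kappa(\xi,s)})_n .
\]
Then $\col(H_\kappa)=\mathcal S_\kappa$. At all other limits put $H_\kappa=\emptyset$. This recursion has the form covered by the second observation.

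Let $\theta$ be the least terminal ordinal, or $\infty$ if there is none. By (ti) the sequence below $\theta$ is increasing. If $\theta=\infty$, it is terminal as well. Otherwise some $\xi$ has unbounded values $f^*_\infty(\xi,s)$. Sending $\langle s,n\rangle$ to the ordinal $\zeta$ with $H_\zeta=(H_{f^*_\infty(\xi,s)})_n$, when there is one, then contradicts the first observation.

\smallskip
\emph{Comprehension in $\mathcal S_\theta$.} Finitely many parameters from $\mathcal S_\theta$ lie in $\col(H_\xi)$ for some $\xi<\theta$. As $\theta$ is terminal, $\eta=\sup_sf^*_\theta(\xi,s)$ exists and is below $\theta$. It is a limit, since $f_\theta(\zeta,m)>\zeta$. Any finitely many members of $\mathcal S_\eta$ are columns of a single set $H_{f^*_\theta(\xi,s)}$. By the Tarski--Vaught argument, $\mathcal S_\eta$ and $\mathcal S_\theta$ therefore agree on all subformulas of the $\psi_i$, with parameters in $\mathcal S_\eta$. Since $\mathcal S_\eta=\col(H_\eta)$, the set defined by $\psi_i$ in $\mathcal S_\theta$ from the given parameters is a column of $H_{\eta+1}$. So it belongs to $\mathcal S_\theta$.

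\smallskip
For the last assertion, $\muPA$ is interpreted in $\PSCA$ \cite[Section~6]{CM26}, and second-order arithmetic proves the consistency of $\PSCA$~\cite{Sim09}.
\end{proof}

By G\"odel's second incompleteness theorem, $\muPA^{\Omega+}$ is not conservative over $\muPA$, even for $\Pi^0_1$ sentences.

\section{Conclusions and future work}

Curzi and Melgaard's equivalence extends to all fixed point formulas and to cyclic proofs with arbitrary quantification over ordinal approximants, and it needs no arithmetic. The underlying reason is that each formula sees only a definable initial segment of the ordinals, together with a finite type for the rest. Fixed points with an ordinal argument destroy this property, and conservativity with it.

Three questions remain open. First, our proof goes through models and gives no explicit bound on the size of the inductive proof. Second, the ordinal sort carries only its order. Lemma~\ref{lem:types} does not cover ordinal addition or multiplication, while Section~\ref{sec:sharp} shows that arbitrary definitions by recursion cannot be allowed. Third, Lemma~\ref{lem:infl} and the comparison of codes use classical logic, so the argument does not settle the intuitionistic case.

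\end{document}
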